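\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textnormal{(\roman*)},nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{When Designers Never Settle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several designers, each controlling the information about her own state, simultaneously choose experiments that send private signals to a common set of agents. With finitely many states and actions, an equilibrium is known to exist if signals are public or if their number is capped. I show that existence fails in general. A finite environment with three designers and two agents has no equilibrium, whichever experiments are allowed, provided that all finite ones are. With two designers and countable or absolutely continuous experiments, even approximate equilibria can fail to exist.
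\end{abstract}

A lone information designer who picks the equilibrium never has to wonder how many signals she needs: one for each action will do. Her problem is then a finite linear program, and it has a solution.

Now give her some rivals. Each designer chooses an experiment about her own state, and the agents observe these choices, receive private signals, and play a finite game. If the number of signals is capped, this game has a subgame perfect equilibrium \citep{KLT2022}. But the cap is the modeler's invention, and an equilibrium is of little use if a designer could upset it by adding signals. With public signals the cap can be lifted. Can it be lifted with private ones? More generously, is there always \textit{some} class of experiments that contains the finite ones and in which an equilibrium exists?

I show that \textbf{there need not be}. I construct a finite environment, with three designers and two agents, in which some designer always has a profitable deviation to a finite experiment. The candidate equilibrium may use arbitrary measurable signal spaces, mixed strategies, sunspots, and any selection among the agents' equilibria. The agents are not to blame: their game has an equilibrium after every profile of experiments. Two is also the smallest possible number of agents, since a signal to a single agent is public.

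In the construction, two of the designers play a zero-sum game whose only solution is for each to give the agents a common, uniformly distributed posterior. The third wants to correlate the agents' play to a degree that depends on those posteriors. With finitely many signals she can come as close as she likes. To succeed exactly, she needs the agents' iterated-expectation operator to have eigenvalues that independently chosen experiments cannot supply. So she has no best reply.

That result concerns exact equilibrium and uses three designers. What if there are only two, their experiments are well behaved, and approximate equilibrium will do? \textbf{Existence can still fail, and by the largest possible margin.} I construct a win-or-lose game between two designers, with two agents, in which every mixture of countable experiments loses with probability arbitrarily close to one to some finite experiment. With three agents, the same is true of mixtures of absolutely continuous experiments. The lower value of the game is zero and its upper value is one.

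The first result rules out a general existence theorem for competitive information design. Two narrower questions remain open when experiments are wholly unrestricted: whether exact equilibria always exist with two designers, and whether approximate equilibria always exist.

\subsection*{Related Work}

For a single designer, \citet{BM2016} and \citet{Taneva2019} reduce information design in games to a choice among Bayes correlated equilibria. Most work on competing designers, such as \citet{GK2017}, concerns a single receiver. In \citet{BC2015} and \citet{AK2020}, competition leads senders with binary states to induce continuous distributions of posteriors. My first two designers do likewise, and must in addition give two agents the same posterior.

Closest is \citet{KLT2022}, whose model I study and whose existence theorems are the most general I know. They show that an equilibrium exists when each designer chooses from a compact set of experiments with countable support. They obtain equilibria that survive enlargement of the signal sets in two cases: when signals are public, and when each designer addresses only her own group of agents. Their results leave open the case of private signals to a shared audience, which is the one I treat.

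The failure I find differs from three familiar ones. First, a badly chosen tie-breaking rule can destroy equilibrium. Here, as in \citet{SZ1990}, tie-breaking is part of the solution. Second, Bayesian games with a continuum of types may lack measurable equilibria \citep{Simon2003,Hellman2014}, so a design game may lack an equilibrium merely because a subgame does. Here every subgame has one. Third, in \citet{Myerson1982}, competing principals have no equilibrium because each one's set of incentive-compatible mechanisms moves discontinuously with the other's choice. Here the feasible sets are fixed.\footnote{\citet{EP1999} study equilibria of competing-mechanism games that survive enlargement of the class of mechanisms.}

My proofs use three earlier ideas. Simulating one correlation device with another, without leaking information, is studied by \citet{Gossner2000}; \citet{Agarwal2022} and \citet{AKMN2022} show that such simulation imposes conditions on eigenvalues. Lemma~\ref{lem:spectral} adapts that obstruction to arbitrary signal spaces and to a target that depends on two independent experiments. Lemma~\ref{lem:similar} is a special case of the uniqueness of self-similar measures \citep{Hutchinson1981}. Finally, \citet{Whitmeyer2026} uses an auxiliary agent's best responses to make a designer's payoff a prescribed piecewise-affine function of the other agents' play. The bets in Section~\ref{sec:exact} use that technique.

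\section{Intuition}

I begin with the third designer. Two agents commonly know a number $q\in(0,1)$, and each agent $i$ picks a sign $c^i\in\{-1,1\}$. Writing $\E_i$ for agent $i$'s expectation, the designer wants
\[
 \E_1[c^2]=qc^1\qquad\text{and}\qquad \E_2[c^1]=qc^2,
\]
and she loses the absolute value of any error. If she knew $q$, she could recommend signs with the distribution
\[
\begin{array}{c|cc}
 & 1 & -1\\ \hline
1 & (1+q)/4 & (1-q)/4\\
-1 & (1-q)/4 & (1+q)/4
\end{array}
\]
and say nothing more. But she must choose her experiment before $q$ is drawn.

Her two equations imply $\E_1\E_2[c^1]=q^2c^1$. If her experiment is the agents' only source of correlation, then $q^2$ must be an eigenvalue of a self-adjoint operator that she fixed in advance. With real-valued signals, this operator has only countably many eigenvalues. So if $q$ has no atoms, she almost surely fails.

She can nevertheless come close. She draws one pair of signs for each point of a fine grid and hands each agent his half of the list. If both use the entry just below $q$, the error is small. Lemma~\ref{lem:approach} shows that she can make it strictly optimal for them to do so, which prevents the agents from punishing her by switching equilibria.

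It remains to produce a commonly known, atomless $q$ in a finite environment. This is the job of the first two designers. The uniform distribution is the only one on $[0,1]$ that equals the average of its images under $p\mapsto p/2$ and $p\mapsto(1+p)/2$. To check this identity at a threshold, an agent needs only three binary choices: he compares $p$, $p/2$, and $(1+p)/2$ with the threshold. I let one designer supply the posterior $p$, while her rival supplies the threshold and collects any discrepancy. Running this check on both agents at once also forces their posteriors to coincide.

There is one complication. A designer who generated $q$ by herself could send along the signs that go with it, solving the third designer's problem for her. I therefore let $q$ depend on the \textit{sum} of two posteriors supplied by different designers. Independent experiments contribute eigenvalues that \textit{multiply}, and Lemma~\ref{lem:spectral} shows that a product cannot track a sum.

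\subsection{Approximate equilibrium}

For the second result, I drop the third designer and add a judge, who awards defeat to the designer with the larger discrepancy. A countable experiment cannot produce an exactly uniform posterior, whatever it tells the judge. Its discrepancy may be tiny, but a rival can expose it, and can make her own smaller still by using a finer grid. The designers are in effect racing to name the smaller positive number.

\section{The Design Game}\label{sec:model}

There are finitely many designers (she), indexed by $j\geq1$, and finitely many agents (he), indexed by $i$. Designer $j$'s state $\theta_j$ is drawn from a prior $\mu_j$ on a finite set $\Theta_j$, independently across designers. Agent $i$ chooses an action from a finite set $A_i$. At state profile $\theta$ and action profile $a$, agent $i$ gets $u_i(\theta,a)$ and designer $j$ gets $v_j(\theta,a)$. These data form the \textit{environment}.

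For each $j$ and $i$, fix a measurable space $S_j^i$ of signals that contains the integers as measurable points. An \textit{experiment} for designer $j$ is a probability measure $e_j$ on $\Theta_j\times\prod_iS_j^i$ with marginal $\mu_j$ on $\Theta_j$. It is \textit{finite} if it is concentrated on finitely many profiles of integer signals, which I label in whatever way is convenient. Designer $j$ chooses from a \textit{menu} $\mathcal E_j$. This is any set of experiments that contains all finite ones, with any $\sigma$-algebra that makes $e_j\mapsto e_j(C)$ measurable for each measurable $C$. Her \textit{strategy} is a probability measure $m_j$ on $\mathcal E_j$.

The agents also receive a \textit{sunspot}: signals $s_0^i\in S_0^i$ with a fixed but arbitrary joint distribution, independent of everything else. Public randomization is one example. I treat the sunspot as the only experiment of a passive designer $0$ whose state is trivial.

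The designers choose simultaneously. Each agent observes the profile $e$ of chosen experiments and his own signals, and the agents then act simultaneously. An \textit{equilibrium response} is a profile of measurable maps
\[
 \sigma_i\colon\prod\nolimits_j\mathcal E_j\times\prod\nolimits_jS_j^i\to\Delta(A_i)
\]
such that $\sigma(e,\cdot)$ is a Bayesian Nash equilibrium for every $e$. That is, given $e$, no agent can raise his expected utility by a measurable change of strategy. A pair $(m,\sigma)$ is an \textit{$\varepsilon$-equilibrium} if $\sigma$ is an equilibrium response and no designer gains more than $\varepsilon$ by switching to an experiment in her menu. An \textit{equilibrium} is a $0$-equilibrium.

Given a strategy profile $m$, call $(e_j,\theta_j,(s_j^i)_i)$ \textit{block} $j$. The blocks are independent, and the law of block $j$ depends only on $m_j$. Let $\F_j^i$ be the $\sigma$-algebra generated by $(e_j,s_j^i)$, let $\F^i$ be generated by all the $\F_j^i$, $j\geq0$, and write $\E_i=\E[\,\cdot\mid\F^i]$. I use the following facts throughout.
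\begin{enumerate}
\item If $\varphi$ is a bounded function of block $j$, then $\E_i[\varphi]=\E[\varphi\mid\F_j^i]$.
\item Given $\F^i$, agent $i$'s action is independent of the states and of the other agents' actions.
\item Under an equilibrium response, agent $i$'s action almost surely maximizes $\E_i[u_i(\theta,\cdot,a_{-i})]$.
\end{enumerate}
The last holds for every $m$, as one sees by integrating the equilibrium inequalities over $e$.

In my environments, each designer's state is a list of independent \textit{coins}: random variables with two equally likely values. Where an agent makes several choices, his utility is a sum of terms that each involve only one of them, so each choice must be optimal on its own.

\section{Exact Equilibrium}\label{sec:exact}

No choice of menus guarantees that an equilibrium exists.

\begin{theorem}\label{thm:exact}
There is an environment with three designers and two agents in which the following hold, for all signal spaces, menus, and sunspots.
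\begin{enumerate}
\item The agents have a Bayesian Nash equilibrium after every profile of experiments.
\item For every equilibrium response and every profile of the designers' strategies, some designer strictly gains by switching to a finite experiment.
\end{enumerate}
In particular, there is no equilibrium.
\end{theorem}

I first describe the part of the environment that concerns designers 1 and 2. It involves agents $1,\ldots,d$. Theorem~\ref{thm:exact} uses $d=2$, and Section~\ref{sec:approx} also uses $d=1$. Whenever $j$ is one of these two designers, $k$ is the other.

Designer $j$'s state consists of the coins
\[
 x_j\in\{0,1\},\qquad \tau_j^1,\ldots,\tau_j^d\in\{-1,2\},\qquad \xi_j\in\{-1,1\}.
\]
Let $g_0(x)=x$, $g_1(x)=x/2$, and $g_2(x)=(1+x)/2$. For each $j\in\{1,2\}$ and $r\in\{0,1,2\}$, agent $i\leq d$ chooses $a_{jr}^i\in\{0,1\}$, which adds $a_{jr}^i(g_r(x_j)-\tau_k^i)$ to his utility. The \textit{audit} of designer $j$ is
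\[
 T_j=\xi_k\Big(2\prod_{i\leq d}a_{j0}^i-\prod_{i\leq d}a_{j1}^i-\prod_{i\leq d}a_{j2}^i\Big).
\]
Call $p_j^i=\E_i[x_j]$ agent $i$'s \textit{posterior} and $t_k^i=\E_i[\tau_k^i]$ his \textit{threshold}. They are functions of blocks $j$ and $k$, respectively. Since $g_r$ is affine, every equilibrium response satisfies, almost surely,
\begin{equation}\label{eq:threshold}
 \one\{g_r(p_j^i)>t_k^i\}\leq a_{jr}^i\leq\one\{g_r(p_j^i)\geq t_k^i\}.
\end{equation}

For a Borel probability measure $\nu$ on $[0,1]^d$ and $t\in\mathbb R^d$, define
\[
 H_\nu(t)=2\nu\{p:p>t\}-\nu\{p:g_1(p)>t\}-\nu\{p:g_2(p)>t\},
\]
where the maps act coordinatewise and the inequalities are strict in every coordinate. Let $U$ be uniform on $[0,1]$, and let $\nu^*$ be the law of $(U,\ldots,U)$.

\begin{lemma}\label{lem:similar}
If $\nu\neq\nu^*$, then $H_\nu$ is nonzero throughout some nonempty open subset of $(-1,2)^d$.
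\end{lemma}

\begin{proof}
The function $H_\nu$ is continuous from above. So if it is nonzero at some $t\in(-1,2)^d$, it is nonzero on a small open box with lower corner $t$.

Suppose instead that it vanishes on $(-1,2)^d$. The sets $\{p\in[0,1]^d:p>t\}$, for $t\in(-1,2)^d$, are closed under intersection and generate the Borel sets. Hence $\nu$ is the average of its images under $g_1$ and $g_2$. Iterating $n$ times, $\nu$ is the law of $2^{-n}(p+(D,\ldots,D))$, where $p$ has law $\nu$ and $D$ is independent and uniform on $\{0,\ldots,2^n-1\}$. These laws converge weakly to $\nu^*$, so $\nu=\nu^*$.
\end{proof}

For a positive integer $L$, let $q_l=(2l-1)/(2L)$ for $l=1,\ldots,L$. A finite experiment of designer $j$ \textit{uses the $L$-grid} if it consists of two independent parts, of the following form. In the first, $p$ is uniform on $\{q_1,\ldots,q_L\}$, the coin $x_j$ equals one with conditional probability $p$, and $p$ is told to agents $1,\ldots,d$ and to no one else. This agrees with the prior because $p$ has mean $1/2$. The second part contains her other coins and any other signals she sends.

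\begin{lemma}\label{lem:grid}
Suppose designer $j$ chooses an experiment that uses the $L$-grid. Let $\mathcal G$ be generated by its second part and by all other blocks. For any strategies of the other designers and any equilibrium response, $|\E[T_j\mid\mathcal G]|\leq2/L$ almost surely.
\end{lemma}

\begin{proof}
Each agent $i\leq d$ has posterior $p$, which is independent of $\mathcal G$. Both $\xi_k$ and $\bar t=\max_{i\leq d}t_k^i$ are $\mathcal G$-measurable. By \eqref{eq:threshold},
\[
 \one\{g_r(p)>\bar t\}\leq\prod_{i\leq d}a_{jr}^i\leq\one\{g_r(p)\geq\bar t\}.
\]
For every real $t$, both $\Prb(g_r(p)>t)$ and $\Prb(g_r(p)\geq t)$ are within $1/(2L)$ of $\Prb(g_r(U)>t)$. Moreover, $2\Prb(U>t)=\Prb(g_1(U)>t)+\Prb(g_2(U)>t)$. Therefore $|\E[T_j\mid\mathcal G]|\leq(2+1+1)/(2L)$.
\end{proof}

For the rest of this section there are two agents, $d=2$, and
\[
 v_1=T_2-T_1=-v_2.
\]
Let $\nu_j$ be the law of $(p_j^1,p_j^2)$. It depends only on $m_j$.

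\begin{lemma}\label{lem:uniform}
Fix an equilibrium response and a strategy profile at which neither designer 1 nor designer 2 gains by switching to a finite experiment. Then $\nu_1=\nu_2=\nu^*$.
\end{lemma}

\begin{proof}
Fix $j$. Take $t\in(-1,2)^2$ such that $\Prb(g_r(p_j^i)=t^i)=0$ for all $i$ and $r$. This excludes only countably many values of each coordinate. Choose $\delta\in\{-1,1\}$ with $\delta H_{\nu_j}(t)=|H_{\nu_j}(t)|$. Let $\pi$ be a distribution on the eight values of $\zeta=(\tau_k^1,\tau_k^2,\xi_k)$ under which $\xi_k=\delta$ and each $\tau_k^i$ has mean $t^i$.

Let designer $k$ switch to the following experiment. It uses the $L$-grid. In its second part, given $\zeta$, it sends both agents the message $*$ with probability $\pi(\zeta)$, and otherwise reveals $\zeta$ to both. Since $\zeta$ is uniform, the message $*$ has probability $1/8$ and induces the belief $\pi$.

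When $\zeta$ is revealed, each threshold is $-1$ or $2$. Then $a_{jr}^i$ does not depend on $r$, and $T_j=0$. After $*$, the thresholds are $t$ and the two bounds in \eqref{eq:threshold} almost surely agree, so $\E[T_j\mid *]=|H_{\nu_j}(t)|$. By Lemma~\ref{lem:grid}, designer $k$ gets at least
\[
 \tfrac18|H_{\nu_j}(t)|-2/L.
\]
As $L$ is arbitrary, her payoff before the switch is at least $|H_{\nu_j}(t)|/8$. It is therefore nonnegative, and by Lemma~\ref{lem:similar} it is strictly positive unless $\nu_j=\nu^*$. This applies to both designers, and their payoffs sum to zero.
\end{proof}

\subsection{The third designer}

Designer 3's state consists of the coins $y^1,y^2\in\{0,1\}$ and $z^1,z^2\in\{-1,1\}$. Let
\[
 \rho=\frac{1+x_1+x_2}{4}.
\]
Each agent $i$ makes four more choices: a \textit{report} $h^i\in\{0,1\}$, a \textit{sign} $c^i\in\{-1,1\}$, and two \textit{bets} $b_{1}^i,b_{-1}^i\in\{-1,1\}$. With $-i$ denoting the other agent, these add
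\[
 h^i(\rho-y^i)+c^iz^ih^{-i}+\sum_{c\in\{-1,1\}}b_c^i(c^{-i}-c\rho)
\]
to his utility. Designer 3's payoff is $v_3=-\Lambda$, where
\[
 \Lambda=\sum_{i=1}^2b_{c^i}^i(c^{-i}-c^i\rho).
\]
This completes the environment. Each designer has four coins, and each agent makes ten binary choices.

Suppose that $\nu_1=\nu_2=\nu^*$. Then, for $j=1,2$, the two agents almost surely have the same posterior, which I write $p_j$. The variables $p_1$ and $p_2$ are independent and uniform, so
\[
 q\coloneqq\E_1[\rho]=\E_2[\rho]=\frac{1+p_1+p_2}{4}
\]
is atomless and lies in $[1/4,3/4]$. Optimality of the bets means that $b_c^i(\E_i[c^{-i}]-cq)=|\E_i[c^{-i}]-cq|$ for both values of $c$. Conditioning the $i$th term of $\Lambda$ on $\F^i$ and on agent $i$'s action gives
\begin{equation}\label{eq:loss}
 \E[\Lambda]=\sum_{i=1}^2\E\big|\E_i[c^{-i}]-qc^i\big|.
\end{equation}
The next two lemmas show that designer 3 can bring this loss arbitrarily close to zero, but not to zero.

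\begin{lemma}\label{lem:approach}
Suppose $\nu_1=\nu_2=\nu^*$. For every $L\geq3$, designer 3 has a finite experiment under which $\E[\Lambda]\leq2/L$ for every equilibrium response.
\end{lemma}

\begin{proof}
For $l=1,\ldots,L$, draw independent pairs $(w_l^1,w_l^2)\in\{-1,1\}^2$, each coordinate having mean zero, with $\E[w_l^1w_l^2]=q_l$. Set $w_0^1=w_0^2=0$. Independently, draw two independent indices $N^1,N^2$, uniform on $\{1,\ldots,L\}$. Agent $i$'s signal is $(w_1^i,\ldots,w_L^i,N^i)$.

Given both signals, let $y^1$, $y^2$, and the pair $(z^1,z^2)$ be independent. Let $y^i$ have mean $q_{N^i}$, and give $(z^1,z^2)$ the probabilities
\[
 \frac{1+z^1\varphi^1+z^2\varphi^2}{4},\qquad\text{where}\quad
 \varphi^i=\frac{w^i_{N^{-i}}-w^i_{N^{-i}-1}}{4}.
\]
These are nonnegative because $|\varphi^i|\leq1/2$, and they give $z^i$ conditional mean $\varphi^i$. Each $\varphi^i$ has mean zero given $(N^1,N^2)$, and $q_{N^1},q_{N^2}$ are independent with mean $1/2$. The four coins are therefore fair and independent, so this is an experiment.

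Since $\E_i[\rho-y^i]=q-q_{N^i}$ and $q$ is atomless, agent $i$'s report is almost surely $h^i=\one\{q>q_{N^i}\}$. Let $\ell$ be the largest $l$ with $q_l<q$. It exists because $q_1<1/4$, both agents know it, and $0<q-q_\ell\leq1/L$. Given $\F^i$, the index $N^{-i}$ is uniform, so
\[
 \E_i[z^ih^{-i}]=\frac1L\sum_{l=1}^{\ell}\frac{w_l^i-w_{l-1}^i}{4}=\frac{w_\ell^i}{4L}.
\]
Agent $i$'s unique optimal sign is thus $c^i=w_\ell^i$. The pairs are independent of each other and of the other blocks, so $\E_i[c^{-i}]=q_\ell c^i$. Now apply \eqref{eq:loss}.
\end{proof}

For the other direction I use the spectral theorem, in the following form. Two commuting bounded self-adjoint operators on a nonzero separable complex Hilbert space are simultaneously unitarily equivalent to multiplication by two bounded real functions on $L^2$ of a probability space.\footnote{For operators $K$ and $M$, apply \citet[\S IX.4]{Conway1990} to the normal operator $K+\sqrt{-1}\,M$, and replace the resulting $\sigma$-finite measure by an equivalent probability measure.}

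\begin{lemma}\label{lem:spectral}
Suppose $\nu_1=\nu_2=\nu^*$. Then $\E[\Lambda]>0$ for every strategy of designer 3 and every equilibrium response.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:loss}, $\E_i[c^{-i}]=qc^i$ almost surely for $i=1,2$. As $q\geq1/4$, each $c^i$ almost surely equals an $\F^i$-measurable function of the blocks. Because both agents know $q$,
\begin{equation}\label{eq:eigen}
 \E_1\E_2\E_1[c^1]=\E_1[qc^2]=q^2c^1.
\end{equation}

I first factor the operator on the left. Let $\Omega_1$ be the probability space of block 1, and let $\Omega_2$ be that of blocks 0, 2, and 3 together. By independence, the square-integrable functions of the blocks form the Hilbert tensor product $L^2(\Omega_1)\otimes L^2(\Omega_2)$. On it, $\E_i=\Pi_1^i\otimes\Pi_2^i$, where $\Pi_j^i$ is conditional expectation given what agent $i$ observes of $\Omega_j$. For $j=1,2$, let
\[
 K_j=\Pi_j^1\Pi_j^2\Pi_j^1,
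\]
and let $M_j$ be multiplication by $p_j$ on $L^2(\Omega_j)$. Both operators are bounded and self-adjoint. They commute, because both agents know $p_j$ and so $M_j$ commutes with each $\Pi_j^i$. Also $0\leq M_j\leq I$, and $M_j$ has no eigenvector because $p_j$ is atomless. Equation \eqref{eq:eigen} reads
\begin{equation}\label{eq:tensor}
 (K_1\otimes K_2)c^1=\tfrac1{16}(I+M_1\otimes I+I\otimes M_2)^2c^1.
\end{equation}

Next I diagonalize. The vector $c^1$ is a limit of finite sums of elementary tensors. Apply all polynomials in $K_j$ and $M_j$ to the countably many factors that appear, and take the closed span. This gives separable subspaces $\mathcal H_j\subseteq L^2(\Omega_j)$, invariant under $K_j$ and $M_j$, with $c^1\in\mathcal H_1\otimes\mathcal H_2$. By the spectral theorem, I can identify $\mathcal H_j$ with $L^2(X_j,\lambda_j)$, for a probability measure $\lambda_j$, so that $K_j$ and $M_j$ become multiplication by real functions $\kappa_j$ and $\alpha_j$. I may take $0\leq\alpha_j\leq1$. Every level set of $\alpha_j$ is null, since $M_j$ has no eigenvector.

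Under this identification, $c^1$ is a function on $X_1\times X_2$ of norm one. By \eqref{eq:tensor}, it vanishes almost everywhere outside
\[
 Z=\big\{(\omega_1,\omega_2):16\,\kappa_1(\omega_1)\kappa_2(\omega_2)=(1+\alpha_1(\omega_1)+\alpha_2(\omega_2))^2\big\}.
\]
So $Z$ has positive measure. Two applications of the Cauchy--Schwarz inequality give
\[
 \iint\Big(\int\one_Z(\omega_1,\omega_2)\one_Z(\omega_1',\omega_2)\,d\lambda_2(\omega_2)\Big)^2d\lambda_1(\omega_1)\,d\lambda_1(\omega_1')
 \geq(\lambda_1\times\lambda_2)(Z)^4>0.
\]
The left side is the measure of the set of quadruples for which $\{\omega_1,\omega_1'\}\times\{\omega_2,\omega_2'\}\subseteq Z$. Level sets being null, one such quadruple has
\[
 \alpha\coloneqq\alpha_1(\omega_1)\neq\alpha_1(\omega_1')\eqqcolon\alpha'
 \qquad\text{and}\qquad
 \beta\coloneqq\alpha_2(\omega_2)\neq\alpha_2(\omega_2')\eqqcolon\beta'.
\]
Multiply the equations defining $Z$ at two opposite corners of this rectangle, and then at the other two. The left sides of the two products agree. Taking square roots of the right sides,
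\[
 (1+\alpha+\beta)(1+\alpha'+\beta')=(1+\alpha+\beta')(1+\alpha'+\beta).
\]
This says that $(\alpha-\alpha')(\beta-\beta')=0$, a contradiction.
\end{proof}

\subsection{Completing the proof of nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For (i), fix a profile of experiments. The utility from the choices $a_{jr}^i$ and $h^i$ does not depend on the other agent's action, so let each agent make them optimally given his signals. Next let each choose a sign that is optimal against the other's report. Finally, let each choose bets that are optimal against the other's sign. Breaking ties in a fixed order gives measurable strategies, and they form a Bayesian Nash equilibrium.\footnote{If the signal $\sigma$-algebras are countably generated, as they are for real-valued signals, this construction also yields an equilibrium response. Compute each conditional expectation as a limit superior along a fixed generating sequence of refining finite partitions. By martingale convergence this is a valid version for each $e$, and it is jointly measurable in $e$ and the signals.}

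For (ii), fix an equilibrium response and a strategy profile. Suppose neither designer 1 nor designer 2 gains by switching to a finite experiment. Then $\nu_1=\nu_2=\nu^*$ by Lemma~\ref{lem:uniform}, so designer 3's payoff is strictly negative by Lemma~\ref{lem:spectral}. A switch by designer 3 leaves $\nu_1$ and $\nu_2$ unchanged. By Lemma~\ref{lem:approach}, she can therefore secure $-2/L$ with a finite experiment, which is a strict gain for large $L$.
\end{proof}

\section{Approximate Equilibrium with Two Designers}\label{sec:approx}

I now restrict the menus to two standard classes. An experiment is \textit{countable} if it is concentrated on countably many signal profiles. It is \textit{absolutely continuous} if the joint distribution of its signals is absolutely continuous with respect to the product of their marginals, as in \citet{MW1985}. Finite experiments belong to both classes.

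\begin{theorem}\label{thm:approx}
For each $d\in\{1,2\}$, there is an environment with $d+1$ agents and two designers, whose payoffs lie in $\{0,1\}$ and sum to one, in which the following hold.
\begin{enumerate}
\item The agents have a Bayesian Nash equilibrium after every profile of experiments.
\item Suppose the menus contain only countable experiments (if $d=1$) or only absolutely continuous ones (if $d=2$). For every strategy of either designer and every $\varepsilon>0$, her rival has a finite experiment that yields the rival at least $1-\varepsilon$ under every equilibrium response.
\end{enumerate}
\end{theorem}

At any strategy profile, one of the designers gets at most $1/2$. The next statement follows at once.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:approx}(ii), there is no $\varepsilon$-equilibrium for any $\varepsilon<1/2$. For every equilibrium response, the game between the designers has lower value $0$ and upper value $1$ in mixed strategies.
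\end{corollary}

The environment is as follows. The coins of designers 1 and 2, the choices $a_{jr}^i$ of agents $1,\ldots,d$, and the audits $T_j$ are those of Section~\ref{sec:exact}. These agents make no other choices. Agent $d+1$, the \textit{judge}, names a designer $j$ and a number $\delta\in\{-1,1\}$, and his utility is $\delta T_j$. The named designer gets $0$ and the other gets $1$. The judge thus names a designer for whom $|\E_{d+1}[T_j]|$ is largest.\footnote{Some restriction on the menus is needed in this environment. A designer who gives agents $1,\ldots,d$ a common, exactly uniform posterior, and tells the judge nothing, has $\E_{d+1}[T_j]=0$ whatever her rival does. If both designers do so, the judge is willing to name any deviator.}

Since a designer can send signals to the judge, what matters is the distribution of posteriors as he sees it. Fix a strategy $m_j$, and let $\hat\nu$ be a regular conditional distribution of $(p_j^1,\ldots,p_j^d)$ given $\F_j^{d+1}$.

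\begin{lemma}\label{lem:imperfect}
Under the hypotheses of Theorem~\ref{thm:approx}(ii), $\hat\nu\neq\nu^*$ almost surely.
\end{lemma}

\begin{proof}
A measure on $[0,1]^d$ is determined by its values on the countably many boxes with rational corners. So $G=\{\hat\nu=\nu^*\}$ belongs to $\F_j^{d+1}$. The judge observes $e_j$, and hence for each such box $R$,
\[
 \E\big[\one_G\cdot\big(\one_R(p_j^1,\ldots,p_j^d)-\nu^*(R)\big)\,\big|\,e_j\big]=0
 \qquad\text{almost surely}.
\]
Suppose $\Prb(G)>0$. Then there is an experiment $e_j$ in the menu under which $G$ has positive probability and, conditional on $G$, the posteriors have law $\nu^*$. With $e_j$ fixed, each $p_j^i$ is a measurable function of $s_j^i$ alone.

If $e_j$ is countable, then $p_j^1$ is concentrated on a countable set, so it cannot be uniform conditional on $G$. If $d=2$ and $e_j$ is absolutely continuous, let $D$ be the countable set of atoms of $p_j^2$ under $e_j$. The event $\{p_j^1=p_j^2\notin D\}$ has probability one conditional on $G$, and so has positive probability under $e_j$. By Fubini's theorem, it is null under the product of the marginal distributions of the signals. This contradicts absolute continuity.
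\end{proof}

\subsection{Beating an arbitrary strategy}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For (i), let agents $1,\ldots,d$ act optimally given their signals, and let the judge best respond to them.

For (ii), fix $m_j$ and $\varepsilon>0$. Choose an increasing sequence of nonempty finite subsets of $(-1,2)$ whose union is dense. Make each set symmetric about $1/2$, and let it avoid the countably many atoms of the variables $g_r(p_j^i)$. By Lemmas~\ref{lem:similar} and~\ref{lem:imperfect}, $H_{\hat\nu}$ is almost surely nonzero on some nonempty open subset of $(-1,2)^d$. So some set $\Gamma$ in the sequence satisfies
\begin{equation}\label{eq:detect}
 \Prb\big(H_{\hat\nu}\text{ vanishes on }\Gamma^d\big)\leq\varepsilon/3.
\end{equation}
Let $W\subset[-1,1]$ be a finite set, symmetric about zero, with at least $3/\varepsilon$ elements.

Designer $k$'s experiment uses the $L$-grid, for an $L$ chosen below. In its second part, she draws $t$ uniformly from $\Gamma^d$. Independently, she draws weights $w=(w_\gamma)_{\gamma\in\Gamma^d}$, independent and uniform on $W$. She tells $t^i$ to agent $i\leq d$ and tells $w$ to the judge. Given $(t,w)$, the coins $\tau_k^1,\ldots,\tau_k^d,\xi_k$ are independent, with means $t^1,\ldots,t^d,w_t$. The $t^i$ are independent with mean $1/2$, and $\E[w_t\mid t]=0$, so these coins are fair and independent, as the prior requires.

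Fix any equilibrium response. Agent $i$'s threshold is $t^i$. Since $\Gamma$ avoids the atoms, \eqref{eq:threshold} gives $a_{jr}^i=\one\{g_r(p_j^i)>t^i\}$ almost surely. Given the judge's information, the posteriors $(p_j^1,\ldots,p_j^d)$ have law $\hat\nu$ and are independent of $(t,\xi_k)$, while $t$ is uniform. Therefore
\[
 \E_{d+1}[T_j]=X\coloneqq\frac1{|\Gamma|^d}\sum_{\gamma\in\Gamma^d}w_\gamma H_{\hat\nu}(\gamma).
\]
Condition on $\hat\nu$, and suppose that $H_{\hat\nu}(\gamma)\neq0$ for some $\gamma\in\Gamma^d$. Given the other weights, at most one value of $w_\gamma$ makes $X$ zero. Together with \eqref{eq:detect}, this gives
\[
 \Prb(X=0)\leq\varepsilon/3+1/|W|\leq2\varepsilon/3.
\]
The law of $X$ depends neither on $L$ nor on the equilibrium response. So I can choose $L$ with $\Prb(|X|\leq2/L)\leq\varepsilon$.

Finally, apply Lemma~\ref{lem:grid} to designer $k$. The judge is told nothing about the first part of her experiment, so his information is contained in $\mathcal G$, and $|\E_{d+1}[T_k]|\leq2/L$. He therefore names designer $j$ whenever $|X|>2/L$, and designer $k$'s payoff is at least $1-\varepsilon$.
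\end{proof}

\end{document}
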